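\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[textwidth=5.5in,textheight=9in]{geometry}

\newcommand{\Var}{\mathrm{var}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\I}{\mathbb{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Minimising the full efficiency bound of a weighted average derivative effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted average derivative effects summarise the effect of a continuous treatment, and their weights are often chosen for precision. Existing optimal weights minimise only the part of the efficiency bound that is due to outcome noise. We minimise the whole bound. Among prespecified weights, signed or non-negative, the optimum solves a second order differential equation and can improve on the existing weights by an arbitrarily large factor. When weights may depend on the data distribution, we prove that no estimand is optimal at every distribution, even up to a constant. We then determine the exact minimax bound, among all estimands that return the slope of a partially linear model, when the variance of the effect is at most $h$. The known optimum is the limit as $h\to0$. For a binary treatment, the minimax weights are overlap weights with a cap.
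\end{abstract}

\section{Introduction}

The effect of a continuous treatment $A$ on an outcome $Y$ must often be reported as one number. A convenient choice is a weighted average derivative effect (ADE), $E\{w(A,X)\mu'(A,X)\}$, where $X$ denotes covariates, $\mu(A,X)=E(Y\mid A,X)$, and the prime is differentiation in the treatment. Without unmeasured confounding, this is the effect of a small treatment shift in a reweighted population \citep{Rothenhausler2019}. For binary $A$ the derivative becomes a difference, and the estimand becomes a weighted average treatment effect (ATE). If the scientific question does not single out a population, it is natural to choose $w$ for precision.

Precision is measured by the nonparametric efficiency bound. For a weight fixed in advance this is a sum $V+U$, in which $V$ comes from outcome noise and $U$ from variation of the weighted effect across units. \citet[Theorem 2]{Hines2021} found the weight that minimises $V$, extending a result of \citet{Crump2006,Crump2009} for binary treatments. They leave out $U$ because it involves the value of the estimand, and so does the recent work of \citet{Yu2026}. The resulting weight is optimal for a sample analogue of the effect, but not in general for the population effect. It also depends on the unknown distribution, which changes the bound again.

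Our first contribution, in Section \ref{sect:optimal}, is to minimise $V+U$ over all prespecified weights and over all non-negative ones. We do the same for the bound of the self-normalised estimand. We assume neither homoscedasticity nor differentiability of the treatment density, and the results cover binary treatments.

The strongest extension one could hope for is a single estimand, with weights depending on the distribution in any way, whose bound is smallest at every distribution. In Section \ref{sect:impossible} we prove that none exists. Our second contribution, in Section \ref{sect:minimax}, is to solve the minimax problem that remains. When the effect has variance at most $h$, the smallest worst-case bound of any estimand is exactly
\[
\min_{w:\,E(w)=1}\big\{V(w)+h\,\esssup E(w^2\mid X)\big\},
\]
and it is attained by a positively weighted ADE. The problem solved by Hines et al.\ is the case $h=0$. Section \ref{sect:estimation} treats estimation with learned weights.

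\section{Related work}

The efficiency bound for a known weight is due to \citet{Newey1993} for ADEs and to \citet{Hirano2003} for ATEs. The noise term is minimised by \citet{Crump2006}, \citet{Li2018} and \citet{Hines2021}, and its minimum is the bound of \citet{Chamberlain1992} for the partially linear model. \citet{Yu2026} shows that the minimising ADE weight is non-negative, weakens the conditions for identification, and derives the influence curve and a debiased estimator of the resulting estimand. The correspondence between weights and Riesz representers that we use is Theorem 1 of \citet{Hines2021}. \citet{Kolesar2025} give versions of it under weak regularity conditions.

Weights resembling ours have arisen in other problems. Adding a heterogeneity term to a variance before inverting it is the device of random effects meta-analysis \citep{DerSimonian1986}. \citet{Kwon2026} obtain weights of that form when the variance of the effect is bounded, and \citet{deChaisemartin2021} obtains capped inverse variance weights when its size is bounded. Both papers fix the target and trade bias against variance among linear estimators. Here the target is free, and the lower bound applies to nonlinear functionals of the distribution.

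\section{Weighted average derivative effects}

\subsection{Preliminaries}

Let $(Y,A,X)\sim P_0$ with $X\in\mathbb{R}^p$. Write $\tau=\mu'$, $\sigma^2(A,X)=\Var(Y\mid A,X)$, $E_X=E(\cdot\mid X)$, and $\|\cdot\|$ for the $L^2$ norm. Function arguments are omitted where possible. We assume the following.
\begin{itemize}
\item[(B1)] Given $X=x$, the treatment has a density $p(a\mid x)$ that is continuous and positive on an open interval and zero elsewhere. On this interval $\mu(\cdot,x)$ is locally absolutely continuous, with a locally square integrable derivative.
\item[(B2)] $0<\sigma^2<\infty$ almost surely, and $E\{(1+A^2+\mu^2)/\sigma^2\}<\infty$.
\end{itemize}
Each function $\alpha$ with $E_X(\alpha)=0$ and $\|\sigma\alpha\|<\infty$ determines a weight
\begin{equation}\label{eq:weight}
w(a,x)=-\frac{1}{p(a\mid x)}\int_{-\infty}^a\alpha(b,x)\,p(b\mid x)\,db .
\end{equation}
Conversely, $w$ determines its Riesz representer $\alpha=\alpha_w=-(wp)'/p$. Let $\W$ be the set of these weights and $\W_+$ the cone of non-negative ones. Define
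\[
\theta_w=E(\alpha_wY),\qquad V(w)=E(\sigma^2\alpha_w^2).
\]
Then $\W$ is a Hilbert space with norm $V^{1/2}$. We call $w$ normalised if $E(w)=1$. The normalised weights include every member of the class of \citet{Hines2021} for which $V$ is finite.

\begin{remark}
Binary treatments are covered on replacing (B1) by $0<\pi(X)<1$, where $\pi=E_X(A)$, and reading $f'$ as $f(1,x)-f(0,x)$. Weights are then functions of $x$, with $w=E_X(\alpha A)$ and $\alpha_w=w(a-\pi)/\{\pi(1-\pi)\}$. All results except Theorem \ref{thm:impossible} apply to this case.
\end{remark}

\begin{lemma}\label{lem:parts}
Let $w\in\W$.
(a) $E|w|\le\|A/\sigma\|\,V(w)^{1/2}$.
(b) If $g$ is locally absolutely continuous in $a$, $\|g/\sigma\|<\infty$ and $E|wg'|<\infty$, then $E_X(\alpha_wg)=E_X(wg')$.
(c) The positive part $w^+$ lies in $\W$ and has representer $\alpha_w\I(w>0)$. Also $\alpha_w=0$ almost surely on $\{w=0\}$.
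Proof in Appendix \ref{app:parts}.
\end{lemma}

In particular $\theta_w=E(w\tau)$ whenever $w\tau$ is integrable. A prespecified normalised weight defines two functionals that agree at $P_0$, namely $E_P(w\tau_P)$ and the self-normalised $E_P(w\tau_P)/E_P(w)$. The first has influence curve $\alpha_w(Y-\mu)+w\tau-\theta_w$ \citep{Newey1993}. By the quotient rule, the second has influence curve $\alpha_w(Y-\mu)+w(\tau-\theta_w)$. Their efficiency bounds, possibly infinite, are
\[
J(w)=V(w)+E\{(w\tau-\theta_w)^2\},\qquad K(w)=V(w)+E\{w^2(\tau-\theta_w)^2\}.
\]
The first is the quantity $V+U$ of Hines et al. The second is the form that is usual for weighted ATEs, and it is unchanged when a multiple of $A$ is added to $Y$.

To state the known optimum, put
\[
\tilde\pi=\frac{E_X(A/\sigma^2)}{E_X(1/\sigma^2)},\qquad I=E_X\left\{\frac{(A-\tilde\pi)^2}{\sigma^2}\right\}.
\]
The unique normalised minimiser $w^*$ of $V$ has representer $V^*(a-\tilde\pi)/\sigma^2$, where $V^*=V(w^*)=1/E(I)$ \citep[Theorem 2]{Hines2021}. We write $\theta^*$ for the corresponding estimand.

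\subsection{A class of penalised weights}

All our optimal weights come from one family. Let $q(a,x)$ be locally square integrable in $a$, or a function of $x$ if $A$ is binary. Put
\[
Q(w)=V(w)+E(q^2w^2),\qquad \D_q=\{w\in\W:Q(w)<\infty\}.
\]
From now on $\C$ denotes either $\W$ or $\W_+$. For $\kappa\in\mathbb{R}$ let $\rho=1+\kappa q$ and
\begin{equation}\label{eq:gamma}
\Gamma(q,\kappa)=\max_{w\in\C\cap\D_q}\{2E(\rho w)-Q(w)\}.
\end{equation}

\begin{lemma}\label{lem:ode}
The maximum in \eqref{eq:gamma} is attained at a unique $u=u_{q,\kappa}$, and $\Gamma(q,\kappa)=E(\rho u)$. This is the only $u\in\C\cap\D_q$ for which $\sigma^2\alpha_u$ has a version that is locally absolutely continuous in $a$ and satisfies, almost surely,
\begin{align}
(\sigma^2\alpha_u)'+q^2u-\rho&=0&&\text{if }\C=\W,\label{eq:ode}\\
\min\{u,\ (\sigma^2\alpha_u)'+q^2u-\rho\}&=0&&\text{if }\C=\W_+.\label{eq:obstacle}
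\end{align}
If $\rho\ge0$ the two solutions coincide. If $\kappa=0$ then $u>0$ almost surely.
Proof in Appendix \ref{app:ode}.
\end{lemma}

For each $x$, \eqref{eq:ode} is a linear Sturm--Liouville equation for $up$, which must vanish at both ends of the support. Taking $q=0$ gives $w^*=V^*u_{0,0}$, so $w^*$ is positive.

\begin{example}[Binary and normal treatments]\label{ex:closed}
Suppose that $A$ is binary, or that $A$ is normal given $X$ and $\sigma^2$ depends on $x$ only. Let $\nu=1/I$. This equals $\sigma^2(1,x)/\pi+\sigma^2(0,x)/(1-\pi)$ in the first case and $\sigma^2/\Var(A\mid X)$ in the second. A weight that depends on $x$ only has $(\sigma^2\alpha_w)'=\nu w$. Hence, if $q$ depends on $x$ only,
\[
u_{q,\kappa}=\frac{1+\kappa q}{\nu+q^2}\quad(\C=\W),\qquad
u_{q,\kappa}=\frac{(1+\kappa q)^+}{\nu+q^2}\quad(\C=\W_+).
\]
\end{example}

\subsection{Optimally efficient weights}\label{sect:optimal}

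The dependence of the bounds on $\theta_w$ can be absorbed into one scalar parameter for $J$ and two for $K$.

\begin{theorem}\label{thm:fixed}
Assume (B1) and (B2), and minimise over normalised weights in $\C$.

(a) The minimum $J^*$ of $J$ satisfies
\[
1/J^*=\max_\kappa\{\Gamma(\tau,\kappa)-\kappa^2\}.
\]
The maximising $\kappa$ is unique, and $J^*u_{\tau,\kappa}$ is the unique optimal weight.

(b) The minimum $K^*$ of $K$ is attained and satisfies
\[
1/K^*=\max_t\inf_\kappa\Gamma(\tau-t,\kappa).
\]
Each maximising $t$ gives one optimal weight $K^*u_{\tau-t,\kappa}$, where $\kappa$ attains the infimum. Its estimand equals $t$, and there are no other optimal weights. The infimum can fail to be attained only if $\C=\W_+$ and $\tau-t$ does not change sign. In that case $u_{\tau-t,\kappa}$ is replaced by its limit along a minimising sequence.

Proof in Appendix \ref{app:fixed}.
\end{theorem}

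For $\C=\W$ the optimisation over $\kappa$ is explicit. Let $u_0$ and $u_1$ solve \eqref{eq:ode} with $\rho$ replaced by $1$ and by $q$. Then $u_{q,\kappa}=u_0+\kappa u_1$ and $\Gamma=\Gamma_0+2\kappa\Gamma_1+\kappa^2\Gamma_2$, where $\Gamma_0=E(u_0)$, $\Gamma_1=E(qu_0)$ and $\Gamma_2=E(qu_1)$. With $0/0=0$,
\[
\frac1{J^*}=\Gamma_0+\frac{\Gamma_1^2}{1-\Gamma_2}\quad(q=\tau),\qquad
\frac1{K^*}=\max_t\left(\Gamma_0-\frac{\Gamma_1^2}{\Gamma_2}\right)\quad(q=\tau-t).
\]

\begin{corollary}\label{cor:compare}
(a) If $\tau$ does not change sign, the minimiser of $J$ over $\W$ is non-negative.
(b) $K^*\ge V^*$, with equality if and only if $\tau$ is almost surely constant.
(c) If $\tau$ is not constant and $E\{(\tau-\theta^*)^{-2}\}=\infty$, then $K^*<K(w^*)$ for both choices of $\C$.
Proof in Appendix \ref{app:compare}.
\end{corollary}

The condition in (c) holds, for instance, if $\tau$ has a density that is bounded away from zero near $\theta^*$.

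\begin{example}[Linear interaction]\label{ex:interaction}
Let $A,X,\varepsilon$ be independent standard normal variables and $Y=bXA+\varepsilon$ with $b>0$. Then $w^*=1$ and $J(w^*)=K(w^*)=1+b^2$. By Example \ref{ex:closed} and symmetry, $\kappa=0$ is optimal for $J$, and also for $K$ at $t=0$. No other $t$ does better, since $\Gamma(\tau-t,0)=E[\{1+(bX-t)^2\}^{-1}]$ is largest at $t=0$. Both bounds are therefore minimised by $w\propto1/(1+b^2x^2)$, and
\[
J^*=K^*=1/E\{(1+b^2X^2)^{-1}\}\sim(2/\pi)^{1/2}\,b\qquad(b\to\infty).
\]
The gain over $w^*$ is thus unbounded. If instead $Y=(1+X)A+\varepsilon$, the optimal $\kappa$ for $J$ over $\W$ is positive. The weight is then negative where $\tau<-1/\kappa$, so the restriction to $\W_+$ matters.
\end{example}

\subsection{Weights that depend on the distribution}\label{sect:impossible}

We now let the weight vary with the distribution $P$. Call a functional $T$ \emph{slope preserving} if $T(P)=b$ whenever $P$ has a partially linear regression $\mu(a,x)=ba+\omega(x)$. Every normalised weighted ADE has this property, however its weight depends on $P$. Examples are $\theta^*$, the unweighted ADE, and the least squares estimands
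\[
\psi=E\left\{\frac{\mathrm{cov}(A,Y\mid X)}{\Var(A\mid X)}\right\},\qquad
\Psi=\frac{E\{\mathrm{cov}(A,Y\mid X)\}}{E\{\Var(A\mid X)\}}.
\]

Let $B_T(P)$ be the nonparametric efficiency bound of $T$, the supremum of its Cram\'er--Rao bounds over regular submodels through $P$. It is the variance of the influence curve, which we compute as usual along tilts $(1+sf)P$ with $f$ bounded. We set $B_T(P)=\infty$ if $T$ is not pathwise differentiable. Our lower bounds use only the information inequality
\begin{equation}\label{eq:info}
\left|\frac{d}{ds}T(P_s)\right|\le\{B_T(P_s)\,i(s)\}^{1/2}
\end{equation}
along explicit mixture, normal and Bernoulli submodels $P_s$ with Fisher information $i(s)$.

Given $P$, choose $x_0$ with $P(X=x_0)=0$. Let $N_{b,\beta}$ be the law under which $X=x_0$, $A\sim\N(0,\beta)$ and $Y\mid A\sim\N(bA,1)$.

\begin{theorem}\label{thm:impossible}
Let $A$ be continuous, let $T_0$ be $\theta^*$, $\Psi$, $\psi$ or the unweighted ADE, and let $B_{T_0}(P)<\infty$. Let $T$ be slope preserving, and continuous in $\lambda\in[0,1]$ along each mixture $(1-\lambda)P+\lambda N_{b,\beta}$. If $T(P)\ne T_0(P)$, then $B_T>B_{T_0}$ at one of these mixtures. If moreover $T_0$ is $\theta^*$ or $\Psi$, then $B_T/B_{T_0}$ is unbounded over them.
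Proof in Appendix \ref{app:impossible}.
\end{theorem}

There are laws at which $\theta^*\ne\Psi$ and both bounds are finite, such as two normal linear strata with different slopes and error variances. At such a law $T$ must differ from one of the two. Hence no estimand of this kind satisfies $B_T\le C\min(B_{\theta^*},B_\Psi)$ everywhere, for any constant $C$.

\subsection{Minimax estimands}\label{sect:minimax}

We therefore compare worst cases. Fix the \emph{design}, by which we mean the law of $(A,X)$ and the function $\sigma^2(a,x)$ under $P_0$. These are the quantities that determine $w^*$. Let $Z$ be a further real covariate, with unknown distribution, that may modify the effect but does not influence treatment. For $h>0$, let $\mathcal{P}_h$ be the set of laws of $(Y,A,X,Z)$ that satisfy (B1) and (B2) with covariates $(X,Z)$, give $(A,X)$ its fixed law, and have
\[
Z\indep A\mid X,\qquad\Var(Y\mid A,X,Z)=\sigma^2(A,X),\qquad\Var\{\tau(A,X,Z)\}\le h .
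\]
The role of $Z$ is to leave part of the covariate distribution unknown. If all of it were known, standardising to it would remove the heterogeneity term altogether. Below, $\W$ and $V$ refer to the design, and slope preservation refers to the covariates $(X,Z)$.

\begin{theorem}\label{thm:minimax}
For every design and every $h>0$,
\begin{equation}\label{eq:minimax}
\min_T\sup_{P\in\mathcal{P}_h}B_T(P)=M_h\equiv\min_{w\in\W,\,E(w)=1}\big\{V(w)+h\,\esssup E_X(w^2)\big\},
\end{equation}
where $T$ ranges over all slope preserving functionals. The minimiser $w_h$ on the right is unique and positive. It solves
\[
(\sigma^2\alpha_{w_h})'+\eta(x)\,w_h=M_h
\]
for a bounded $\eta\ge0$ with $E(\eta)=h$, and $E_X(w_h^2)$ equals its essential supremum wherever $\eta>0$. A minimax estimand is the standardised ADE
\[
T_h(P)=\int\alpha_{w_h}(a,x)\left\{\int\mu_P(a,x,z)\,P(dz\mid x)\right\}P_0(da,dx),
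\]
which equals $E(w_h\tau)$ on $\mathcal{P}_h$. Finally, $M_h\to V^*$ as $h\to0$.
Proof in Appendix \ref{app:minimax}.
\end{theorem}

The lower bound comes from a path of laws that starts and ends in the partially linear model. In between, it raises the average effect mainly or partly by shifting the distribution of a normal effect modifier. Every slope preserving estimand must change by the same amount along this path, whatever it does on the way. The function $\eta$ is the least favourable allocation of heterogeneity across covariate strata.

\begin{corollary}\label{cor:cap}
For the designs of Example \ref{ex:closed}, let $\gamma$ solve $E\{(\gamma-\nu)^+\}=h$. Then
\[
w_h=\frac{M_h}{\max(\nu,\gamma)},\qquad \frac1{M_h}=E\left\{\frac1{\max(\nu,\gamma)}\right\},
\]
and the ordinary ratio $E_P(w_h\tau_P)/E_P(w_h)$ is also minimax. If $E(\nu)<\infty$ and $\nu\le E(\nu)+h$ almost surely, then the unweighted ATE or ADE is minimax, with $M_h=E(\nu)+h$.
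Proof in Appendix \ref{app:cap}.
\end{corollary}

For a binary treatment with constant $\sigma^2$, this gives $w_h\propto\min\{\pi(1-\pi),\sigma^2/\gamma\}$, a capped overlap weight. For $A\sim\N(0,1)$ independent of $X$ and $\sigma^2=1$, it gives $M_h=1+h$. By comparison, $\Psi$ has bound $1+3h$ when $Y=h^{1/2}ZA+\varepsilon$ with $Z,\varepsilon$ independent standard normal.

\begin{example}[Uniform treatment]
Let $A$ be uniform on $(-1,1)$, with $\sigma^2=1$ and $X$ constant. Then $\eta=h$ and the equation is $-w''+hw=M_h$ with $w(\pm1)=0$. Hence
\[
w_h(a)\propto1-\frac{\cosh(h^{1/2}a)}{\cosh(h^{1/2})},\qquad M_h=\frac{h}{1-h^{-1/2}\tanh(h^{1/2})}.
\]
As $h$ grows, the weight flattens from the least squares parabola $1-a^2$ towards a constant.
\end{example}

\begin{remark}\label{rem:design}
The minimax estimand depends on the design, and for binary treatments this cannot be avoided. No slope preserving $T$ has a bound within a constant factor of $M_h$ for all designs at once. Proof in Appendix \ref{app:design}.
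\end{remark}

\section{Estimation}\label{sect:estimation}

The weights of Theorem \ref{thm:fixed} are unknown, but they can be learned from a pilot sample and then treated as prespecified. The following application of standard arguments \citep{Hubbard2016,Chernozhukov2018} shows that no convergence rate is needed for the weight itself.

Let $\hat w\in\W$, $\hat\alpha$ and $\hat\mu$ be obtained from a pilot sample, and suppose that Lemma \ref{lem:parts}(b) applies to $\hat w$ and $\hat\mu$. Expectations and norms below condition on that sample. The target is $\vartheta=\theta_{\hat w}/E(\hat w)$. With $\mathbb{P}_n$ the mean over $n$ further independent observations, define
\[
\hat\vartheta=\frac{\mathbb{P}_n\{\hat w\hat\mu'+\hat\alpha(Y-\hat\mu)\}}{\mathbb{P}_n(\hat w)},\qquad
\hat\phi=\hat\alpha(Y-\hat\mu)+\hat w(\hat\mu'-\vartheta).
\]

\begin{theorem}\label{thm:estimation}
Let $w$ minimise $K$ and put $\phi=\alpha_w(Y-\mu)+w(\tau-\theta_w)$. Assume that $E|\hat w-w|$ and $\|\hat\phi-\phi\|$ are $o_P(1)$, and that $\|\hat\alpha-\alpha_{\hat w}\|\,\|\hat\mu-\mu\|=o_P(n^{-1/2})$. Then $n^{1/2}(\hat\vartheta-\vartheta)$ converges in distribution to $\N(0,K^*)$.
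Proof in Appendix \ref{app:estimation}.
\end{theorem}

This does not conflict with Theorems \ref{thm:impossible} and \ref{thm:minimax}, because $\vartheta$ depends on the pilot sample and is not a functional of $P$ alone.

\section{Discussion}

Theorem \ref{thm:fixed} gives the greatest precision available from a prespecified weight. That weight favours units whose effect is near a common value, so the population it describes depends on the outcome regression. The minimax weights are easier to defend, since they are positive and depend only on the design and on $h$. For binary treatments they move from overlap weighting to no weighting as the anticipated heterogeneity grows. We have not determined whether the conclusion of Remark \ref{rem:design} also holds for continuous treatments, nor studied particular learners for the conditions of Theorem \ref{thm:estimation}.

\appendix

\section{Proofs for prespecified weights}

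\subsection{Proof of Lemma \ref{lem:parts}}\label{app:parts}

The binary case is immediate. Otherwise fix $x$ and put $H=wp$. This function is absolutely continuous, has derivative $-\alpha_wp$, and tends to zero at both ends of the support.

(a) Bound $|H(a)|$ by $\int_a^\infty|\alpha_w|p$ for $a\ge0$ and by $\int_{-\infty}^a|\alpha_w|p$ for $a<0$. Integrating over $a$ gives $E_X|w|\le E_X|\alpha_wA|$. Now apply the Cauchy--Schwarz inequality.

(b) Both $\int|gH'|$ and $\int|g'H|$ are finite for almost every $x$. Suppose that $|gH|\ge c>0$ near one end of the support. On that neighbourhood $\int|gH'|\ge c\int|H'/H|=\infty$, because $H\to0$, which is a contradiction. So $gH\to0$ along a sequence approaching each end. Integrate by parts between points of these sequences and pass to the limit.

(c) The function $H^+$ is absolutely continuous with derivative $H'\I(H>0)$, and $H'=0$ almost everywhere on $\{H=0\}$. \qed

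\subsection{Two tools}

\textbf{Scaling.} Let $F$ be homogeneous of degree two on a cone of weights, and positive except at zero. Maximising along rays gives
\begin{equation}\label{eq:scaling}
\sup_w\{2E(w)-F(w)\}=1\big/\inf\{F(w):E(w)=1\}.
\end{equation}
If this value is positive and finite, maximisers $u$ on the left correspond to minimisers $u/E(u)$ on the right, and $E(u)=F(u)$ equals the value.

\textbf{Test weights.} Let $\Omega_1$ and $\Omega_2$ be disjoint dyadic intervals, with $\Omega_1$ to the left. For those $x$ such that $p(\cdot\mid x)>0$ on both closures, define $v$ by
\[
\alpha_v=\frac1{\sigma^2}\left\{\frac{\I(a\in\Omega_2)}{\xi_2}-\frac{\I(a\in\Omega_1)}{\xi_1}\right\},\qquad\xi_j=E_X\{\I(A\in\Omega_j)/\sigma^2\}.
\]
Then $0\le vp\le1$ and $v$ has compact support in $a$. So $E_X\{\sigma^2\alpha_v^2+(1+q^2)v^2\}$ is finite. Multiplying $v$ by the indicator of any set of $x$ on which this quantity is bounded gives an element of $\W_+\cap\D_q$, which we call a test weight. For binary $A$ we start from $v=1$ instead. We use the following fact.

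\begin{quote}
$(*)$ Let $\|g/\sigma\|<\infty$ and let $k$ be locally integrable in $a$. Suppose that $E(\alpha_vg)\ge E(vk)$ for all test weights with $E|vk|<\infty$. Then, for almost every $x$, the function $g-\int k\,da$ agrees almost everywhere with a non-decreasing function of $a$. For binary $A$ the conclusion is $g'\ge k$.
\end{quote}

Indeed, the set of $x$ is arbitrary, so the inequality holds conditionally on $X$, simultaneously for the countably many pairs of intervals. This settles the binary case. Otherwise, integration by parts shows that the mean of $g-\int k\,da$ under the measure $p\,da/\sigma^2$ is at least as large on $\Omega_2$ as on $\Omega_1$. Shrinking the intervals proves $(*)$, by martingale convergence.

\subsection{Proof of Lemma \ref{lem:ode}}\label{app:ode}

Let $Q(\cdot,\cdot)$ be the bilinear form of $Q$. By Lemma \ref{lem:parts}(a), $\D_q$ is a Hilbert space under this form, $\C\cap\D_q$ is a closed convex cone, and $w\mapsto E(\rho w)$ is continuous. By the projection theorem there is a unique maximiser $u$. With $\Lambda(v)=Q(u,v)-E(\rho v)$, it is characterised by
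\[
\Lambda(u)=0,\qquad\Lambda(v)\ge0\quad\text{for all }v\in\C\cap\D_q .
\]
Consequently $\Gamma(q,\kappa)=E(\rho u)$, and
\begin{equation}\label{eq:strong}
Q(w-u)\le\Gamma(q,\kappa)-\{2E(\rho w)-Q(w)\}\qquad(w\in\C\cap\D_q).
\end{equation}
Write $g=\sigma^2\alpha_u$, $k=\rho-q^2u$ and $R=g'-k$.

\textbf{Necessity.} If $\C=\W$ then $\Lambda=0$. Applying $(*)$ to $(g,k)$ and to $(-g,-k)$ gives \eqref{eq:ode}.

If $\C=\W_+$, we bound $\Lambda$ from above in the manner of \citet{Lewy1970}. Take $v\in\W_+\cap\D_q$ and put $v_\delta=(v-u/\delta)^+$. The weight $v-v_\delta=\min(v,u/\delta)$ and its complement $u/\delta-(v-v_\delta)$ both lie in the cone. Since $\Lambda(u)=0$, it follows that $\Lambda(v-v_\delta)=0$. By Lemma \ref{lem:parts}(c), after dropping non-positive terms,
\[
\Lambda(v)=\Lambda(v_\delta)\le E\{\I(u<\delta v)(\sigma^2|\alpha_u\alpha_v|+q^2uv)\}-E(\rho v_\delta).
\]
Let $\delta\to0$. Because $\alpha_u=0$ on $\{u=0\}$, dominated convergence gives
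\[
0\le\Lambda(v)\le-E\{\rho v\,\I(u=0)\}.
\]
By $(*)$, applied to both inequalities, the increments of $g-\int k\,da$ lie between zero and those of $-\int\rho\,\I(u=0)\,da$. So $g$ has a locally absolutely continuous version, and
\begin{equation}\label{eq:LS}
0\le R\le-\rho\,\I(u=0).
\end{equation}
This implies \eqref{eq:obstacle}.

\textbf{Sufficiency.} Suppose that $u$ satisfies \eqref{eq:ode} or \eqref{eq:obstacle}. Then $R=0$ where $u\ne0$. On $\{u=0\}$ we have $g=0$, hence $g'=0$ and $R=-\rho$, almost surely. Thus $|R|\le|\rho|$, and $vg'$ is integrable for every $v\in\D_q$. Lemma \ref{lem:parts}(b) gives $\Lambda(v)=E(vR)$, from which the characterisation of the maximiser follows.

Finally, if $\rho\ge0$ then \eqref{eq:LS} gives $R=0$, so the solution for $\W_+$ is also the solution for $\W$. If $\rho=1$ then \eqref{eq:LS} forces $u>0$. \qed

\subsection{Proof of Theorem \ref{thm:fixed}}\label{app:fixed}

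(a) Take $q=\tau$. Outside $\D_q$ we have $J=\infty$, and on $\D_q$ we have $J(w)=Q(w)-\theta_w^2\ge V(w)$. Since $\theta_w^2\le\|\mu/\sigma\|^2V(w)$,
\[
J\le Q\le(1+\|\mu/\sigma\|^2)\,J .
\]
So $J^{1/2}$ is an equivalent Hilbert norm, and $2E(w)-J(w)$ has a unique maximiser $u$ on $\C\cap\D_q$. The maximum is positive, as small test weights show. Next,
\[
2E(w)-J(w)=\max_\kappa\big[2E\{(1+\kappa\tau)w\}-Q(w)-\kappa^2\big],
\]
with the maximum only at $\kappa=\theta_w$. The bracket therefore has the unique joint maximiser $(u,\theta_u)$. Maximising over $w$ first and using \eqref{eq:scaling} proves (a).

(b) We first show that the minimum is attained. It is finite, because a normalised test weight for $q=\tau$ has finite $K$. A minimising sequence $w_n$ is bounded in $\W$, so a subsequence converges weakly to some $w\in\C$. By Lemma \ref{lem:parts}(a) it also converges weakly in $L^1$. Hence $E(w)=1$ and $t_n\equiv\theta_{w_n}\to t\equiv\theta_w$. For bounded $f$ that vanish where $|\tau|$ is large,
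\[
E\{fw_n(\tau-t_n)\}\to E\{fw(\tau-t)\}.
\]
Therefore $\|w(\tau-t)\|\le\liminf\|w_n(\tau-t_n)\|$. Also $V(w)\le\liminf V(w_n)$, so $w$ is a minimiser.

Now fix any $t$ and put $q=\tau-t$. A normalised weight has $\theta_w=t$ and $K(w)<\infty$ exactly when $w\in\D_q$ and $E(qw)=0$. In that case $K(w)=Q(w)$. Define
\[
\varphi(s)=\sup\{2E(w)-Q(w):w\in\C\cap\D_q,\ E(qw)=s\}.
\]
The supremum at $s=0$ is attained at a unique $u$. By \eqref{eq:scaling}, $1/\varphi(0)$ is the smallest value of $K$ among normalised weights with estimand $t$. Thus $1/K^*$ is the maximum of $\varphi(0)$ over $t$, and the optimal weights are the corresponding $K^*u$.

The function $\varphi$ is concave and bounded above. It is upper semicontinuous, because the superlevel sets of $2E(w)-Q(w)$ in the cone are weakly compact. Moreover $\Gamma(q,\kappa)=\sup_s\{\varphi(s)+2\kappa s\}$. A proper upper semicontinuous concave function is the infimum of its affine majorants, and this infimum is attained at interior points of its domain \citep[Theorems 12.1 and 23.4]{Rockafellar1970}. Hence
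\[
\varphi(0)=\inf_\kappa\Gamma(q,\kappa).
\]
By \eqref{eq:strong}, $Q(u-u_{q,\kappa})\le\Gamma(q,\kappa)-\varphi(0)$. So $u=u_{q,\kappa}$ if $\kappa$ attains the infimum, and $u$ is the limit along any minimising sequence.

It remains to check when the infimum is attained. By $(*)$ with $g=0$, if $q>0$ with positive probability then some test weight has $E(qv)>0$, and likewise for $q<0$. So $\varphi$ is finite everywhere if $q$ changes sign, or if $\C=\W$ and $q\ne0$. If $q=0$ then $\Gamma$ does not depend on $\kappa$. \qed

\subsection{Proof of Corollary \ref{cor:compare}}\label{app:compare}

(a) Since $\Gamma-\kappa^2$ has a unique maximiser, $\Gamma_2<1$ and $\kappa=\Gamma_1/(1-\Gamma_2)$. As $u_0>0$, $\Gamma_1=E(\tau u_0)$ has the sign of $\tau$. So $\rho\ge1$, and Lemma \ref{lem:ode} applies.

(b) We have $K(w)\ge V(w)\ge V^*$. Equality throughout requires $w=w^*$ and $w^*(\tau-\theta^*)=0$, and $w^*$ is positive. Conversely $K=V$ if $\tau$ is constant.

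(c) Suppose that $w^*$ minimises $K$, and let $q=\tau-\theta^*$. As $w^*>0$ and $E(qw^*)=0$, $q$ changes sign. Hence $w^*=K^*u_{q,\kappa}$ for some $\kappa$, and $u_{q,\kappa}$ satisfies \eqref{eq:ode} for either $\C$. Since $(\sigma^2\alpha_{w^*})'=V^*$,
\[
q^2w^*=K^*-V^*+K^*\kappa q .
\]
By (b), the right side is bounded away from zero for small $|q|$. As $w^*$ is integrable, so is $q^{-2}$, contrary to assumption. \qed

\section{Proofs for weights that depend on the distribution}

\subsection{Proof of Theorem \ref{thm:impossible}}\label{app:impossible}

Put $P_\lambda=(1-\lambda)P+\lambda N_{b,\beta}$ and $B_0=B_{T_0}(P)$. The two components are mutually singular, so the Fisher information for $\lambda$ is $1/\{\lambda(1-\lambda)\}$. Suppose that $B_T\le CB_{T_0}$ at all these mixtures with $0<\lambda<1$. Since $T(N_{b,\beta})=b$, continuity and \eqref{eq:info} give
\begin{equation}\label{eq:length}
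|b-T(P)|\le\int_0^1\left\{\frac{C\,B_{T_0}(P_\lambda)}{\lambda(1-\lambda)}\right\}^{1/2}d\lambda .
\end{equation}
We show that $T(P)=T_0(P)$, with $C=1$ in the first case below and any $C$ in the second.

\textbf{The estimand $\psi$ and the unweighted ADE.} The influence curve is a function determined by the law of $(Y,A)$ given $X$, minus the value of the estimand. Take $\beta=1$ and put $\Delta=b-T_0(P)$. The bound at $N_{b,1}$ is one, so
\[
B_{T_0}(P_\lambda)=(1-\lambda)B_0+\lambda+\lambda(1-\lambda)\Delta^2 .
\]
The right side of \eqref{eq:length} is then $\int_0^1\{\Delta^2+B_0/\lambda+1/(1-\lambda)\}^{1/2}d\lambda$. By dominated convergence this equals $|\Delta|+o(1)$ as $|b|\to\infty$. Letting $b\to\infty$ gives $T(P)\ge T_0(P)$, and $b\to-\infty$ gives the reverse inequality.

\textbf{The estimands $\theta^*$ and $\Psi$.} Each is a ratio of two means over $X$ of functionals of the conditional law. The denominator $D$ is $E(I)$ for $\theta^*$ and $E\{\Var(A\mid X)\}$ for $\Psi$. By the quotient rule the influence curve is $\chi/D$, where $\chi$ is determined by the conditional law and the value of the estimand. Under $N_{b,\beta}$ we have $D=\beta$ and $\chi=A(Y-bA)$. Take $b=T_0(P)$, so that $T_0(P_\lambda)=b$ for all $\lambda$. With $D_0$ the denominator at $P$,
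\[
B_{T_0}(P_\lambda)=\frac{(1-\lambda)D_0^2B_0+\lambda\beta}{\{(1-\lambda)D_0+\lambda\beta\}^2}\le\frac{\max(D_0B_0,1)}{(1-\lambda)D_0+\lambda\beta}.
\]
As $\beta\to\infty$ this tends to zero for each $\lambda>0$ and stays uniformly bounded. So the right side of \eqref{eq:length} tends to zero, and $T(P)=b$. \qed

\subsection{Proof of Theorem \ref{thm:minimax}}\label{app:minimax}

\textbf{The optimal weight.} Let $S(w)=\esssup E_X(w^2)$. This functional is convex and is finite on test weights. It is lower semicontinuous on $\W$ by Lemma \ref{lem:parts}(a) and Fatou's lemma. Hence $2E(w)-V(w)-hS(w)$ has a unique maximiser $u$. With $c=S(u)$, \eqref{eq:scaling} gives $c>0$ and
\[
w_h=M_hu,\qquad E(u)=V(u)+hc=1/M_h .
\]
Put $g=\sigma^2\alpha_u$, $\Lambda_X(v)=E_X(v-g\alpha_v)$ and $\eta=\Lambda_X(u)/c$. Then $E(\eta)=h$, $\eta\le c^{-1/2}$, and
\begin{equation}\label{eq:energy}
E_X(g^2/\sigma^2)+c\,\eta=E_X(u).
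\end{equation}

Let $\ell_X(w)=E_X(2w-\sigma^2\alpha_w^2)$. For any $w\in\W$, we have $\ell_X(w)\le\ell_X(u)$ almost surely on $\{E_X(w^2)\le c\}$. Otherwise $u$ could be improved by replacing it with $w$ where this fails. Fix $v\in\W$ with $S(v)<\infty$. Apply the inequality to the following weights, for small rational $s$, and let $s\to0$.
\begin{itemize}
\item Taking $w=(1-|s|)u$ gives $\eta\ge0$.
\item On $\{E_X(u^2)<c\}$, taking $w=u+sv$ gives $\Lambda_X(v)=0$. The case $v=u$ shows that $\eta=0$ there.
\item On $\{E_X(u^2)=c\}$, take $w=(u+sv)[c/E_X\{(u+sv)^2\}]^{1/2}$. Its derivative at $s=0$ is $v-uE_X(uv)/c$, so $\Lambda_X(v)=\eta E_X(uv)$.
\end{itemize}
Thus $E(\alpha_vg)=E\{v(1-\eta u)\}$ for all test weights. By $(*)$, applied with both signs,
\begin{equation}\label{eq:eta}
g'+\eta u=1 .
\end{equation}
Lemma \ref{lem:ode} identifies $u$ as $u_{q,0}$ for $q=\eta^{1/2}$, so $u>0$. This proves the claims about $w_h$.

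\textbf{The upper bound.} Write $w=w_h$ and $\alpha=\alpha_w$. The functional $T_h$ is slope preserving because $E_X(\alpha)=0$ and $E(\alpha A)=1$ under the design. Fix $P\in\mathcal{P}_h$. By Lemma \ref{lem:parts}(b) and $Z\indep A\mid X$,
\[
y\equiv E(\alpha\mu\mid X,Z)=E(w\tau\mid X,Z),
\]
and so $T_h(P)=E(w\tau)$. Along a bounded tilt $(1+sf)P$, the regression $\mu$ has derivative $E\{(Y-\mu)f\mid A,X,Z\}$, and the law of $Z$ given $X$ has score $E(f\mid X,Z)-E_X(f)$. Differentiation under the integral is justified because $|\alpha|\sigma$ and $|\alpha\mu|$ are integrable. It gives the influence curve
\[
\alpha(Y-\mu)+y-E_X(y).
\]
Therefore $B_{T_h}(P)=V(w)+E\{\Var(y\mid X)\}$. With $b=E(\tau)$, the conditional Cauchy--Schwarz inequality gives
\[
E\{\Var(y\mid X)\}\le E\big[\{y-bE_X(w)\}^2\big]=E\big[E\{w(\tau-b)\mid X,Z\}^2\big]\le S(w)\Var(\tau).
\]
Hence $B_{T_h}(P)\le V(w)+hS(w)=M_h$.

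\textbf{The lower bound.} Let $F=a-\tilde\pi-g$. Then $\|F/\sigma\|<\infty$, $E_X(F/\sigma^2)=0$, and $F'=\eta u$ by \eqref{eq:eta}. Where $\eta=0$ it follows that $F=0$, and then $I=E_X(u)$ by \eqref{eq:energy}.

Fix $\delta>0$. Where $\eta>\delta$ define $m=(c\eta)^{1/2}$ and $G=F/m$, and elsewhere put $m=G=0$. Then $\|G/\sigma\|<\infty$. Since $E_X(u^2)=c$ wherever $\eta>0$,
\[
E(G'^2)=E\{\eta\,\I(\eta>\delta)\}\le h .
\]
For $s\in\mathbb{R}$ and $0\le r\le1$, let $P_{s,r}$ give $(A,X)$ its fixed law and have
\[
Z\mid A,X\sim\N(sm,1),\qquad Y\mid A,X,Z\sim\N\big\{s(A-\tilde\pi)+rG(Z-sm),\ \sigma^2\big\}.
\]
Here $\tau=s+rG'(Z-sm)$ has variance $r^2E(G'^2)\le h$, so $P_{s,r}\in\mathcal{P}_h$. The law $P_{s,0}$ is partially linear with slope $s$.

The Fisher information for $r$ is $\|G/\sigma\|^2$, whatever the values of $s$ and $r$. At $r=1$, the information for $s$ is
\[
i_\delta=E(m^2)+E\left\{\frac{(A-\tilde\pi-mG)^2}{\sigma^2}\right\}=E\{u\,\I(\eta>\delta)\}+E\{I\,\I(\eta\le\delta)\}.
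\]
The second equality uses \eqref{eq:energy} and the fact that $A-\tilde\pi-mG=g$ where $\eta>\delta$. As $\delta\to0$, dominated convergence gives $i_\delta\to E(u)=1/M_h$.

Let $T$ be slope preserving with $\bar B=\sup_{\mathcal{P}_h}B_T<\infty$. For $L>0$, integrate \eqref{eq:info} along the three segments
\[
P_{0,0}\to P_{0,1}\to P_{L,1}\to P_{L,0}.
\]
This gives
\[
L=T(P_{L,0})-T(P_{0,0})\le\bar B^{1/2}\big(2\|G/\sigma\|+L\,i_\delta^{1/2}\big).
\]
Letting $L\to\infty$ yields $\bar B\ge1/i_\delta$, and then $\delta\to0$ yields $\bar B\ge M_h$. This proves \eqref{eq:minimax}.

The upper bound also holds along these segments, although their scores are unbounded. Indeed $T_h(P_{s,r})=s$, so the Cram\'er--Rao bounds of $T_h$ on them are $0$ and $1/i_\delta$. By Cauchy--Schwarz and \eqref{eq:energy}, $E_X(u)^2\le I\,E_X(g^2/\sigma^2)\le I\,E_X(u)$. Hence $E_X(u)\le I$ and $1/i_\delta\le M_h$.

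\textbf{The limit.} If $w\in\W$ is orthogonal to all test weights for $q=0$, then $\sigma^2\alpha_w$ is constant in $a$ by $(*)$. As $E_X(\alpha_w)=0$, this forces $w=0$. So the weights with $S(w)<\infty$ are dense in $\W$, and $V^*$ is the infimum of $V$ over the normalised ones. Therefore $M_h\to V^*$. \qed

\subsection{Proof of Corollary \ref{cor:cap}}\label{app:cap}

By Example \ref{ex:closed}, $u=1/(\nu+\eta)$ in the previous proof. Put $\gamma=c^{-1/2}$. Then $u\le1/\gamma$, with equality where $\eta>0$. Hence $\eta=(\gamma-\nu)^+$, and $E(\eta)=h$ determines $\gamma$.

For $w=w_h$ and $P\in\mathcal{P}_h$, the ratio estimand has bound $K(w)$. Let $\bar w=\esssup w$ and $b=E(\tau)$. Since $\theta_w$ minimises $t\mapsto E\{w(\tau-t)^2\}$,
\[
E\{w^2(\tau-\theta_w)^2\}\le\bar w\,E\{w(\tau-\theta_w)^2\}\le\bar w\,E\{w(\tau-b)^2\}\le\bar w^2h .
\]
As $S(w)=\bar w^2$, we get $K(w)\le M_h$. Finally, if $\nu\le E(\nu)+h$ then $\gamma=E(\nu)+h$ and $w_h=1$. \qed

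\subsection{Proof of Remark \ref{rem:design}}\label{app:design}

Let $Z$ be constant and $X$ a fair coin. Let $A$ have propensities $(\pi_0,\pi_1)$, and let $Y\mid A,X\sim\N\{b_XA,\delta(1-\delta)\}$. Start from $(\pi_0,\pi_1)=(\delta,\delta^2)$ and $b_0=b_1=0$. In turn, raise $b_1$ to $2h^{1/2}$, raise $\pi_1$ to $\delta$, lower $\pi_0$ to $\delta^2$, and raise $b_0$ to $2h^{1/2}$.

Throughout, $\Var(\tau)\le h$ and one stratum has $\nu=1$. Putting all the weight on that stratum shows that $M_h\le2+4h$ for every design on the path. For fixed $h$, each of the four segments has $\int i(s)^{1/2}ds=O(\delta^{1/2})$ as $\delta\to0$. A slope preserving $T$ changes by $2h^{1/2}$ along the path. By \eqref{eq:info}, the supremum of $B_T$ on the path is at least of order $1/\delta$. \qed

\section{Proof of Theorem \ref{thm:estimation}}\label{app:estimation}

We have $\hat\vartheta-\vartheta=\mathbb{P}_n(\hat\phi)/\mathbb{P}_n(\hat w)$. The denominator tends to one in probability, by Markov's inequality and the law of large numbers. By Lemma \ref{lem:parts}(b),
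\[
E(\hat\phi)=E\{(\hat\alpha-\alpha_{\hat w})(\mu-\hat\mu)\}=o_P(n^{-1/2}).
\]
Chebyshev's inequality, conditional on the pilot sample, gives $(\mathbb{P}_n-E)(\hat\phi-\phi)=o_P(n^{-1/2})$. Hence $\mathbb{P}_n(\hat\phi)=\mathbb{P}_n(\phi)+o_P(n^{-1/2})$. Since $\phi$ has mean zero and variance $K^*$, the central limit theorem completes the proof. \qed

\end{document}
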